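\documentclass[12pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=30mm, right=30mm, top=20mm, bottom=20mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Stab}{Stab}
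\DeclareMathOperator{\Min}{Min}
\numberwithin{equation}{section}

\begin{document}

\title[Groups of Kac-Moody type with finite root groups]{Isomorphisms of Groups of Kac-Moody Type with Finite Root Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isomorphism problem was solved by Caprace and M\"uhlherr for infinite Kac-Moody groups over finite fields with at least four elements, and by Bischof for centered RGD-systems over $\FF_2$ of $2$-complete and $\tilde A_2$-free type. We solve it for all RGD-systems with finite root groups and finite torus whose type has finite rank and no spherical component. This includes the Kac-Moody groups of these types over $\FF_2$ and $\FF_3$.
\end{abstract}

\maketitle

\section{Introduction}

A Kac-Moody group over a field is constructed together with a family of root groups, and this family satisfies the axioms of an \emph{RGD-system} \cite{Ti87, Ti92}. One would like to know whether the abstract group remembers the family. For Chevalley groups this is a classical question, and the answer is positive apart from a few small exceptions \cite{St16}. For Kac-Moody groups a positive answer was given by Caprace and M\"uhlherr over algebraically closed fields \cite{CM05} and over finite fields with at least four elements \cite{CM06}. Caprace then treated arbitrary fields with at least four elements \cite{Ca09}.

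\subsection*{Isomorphism problem for RGD-systems}

Let $\D = (G, (U_\alpha)_{\alpha\in\Phi})$ and $\D' = (G', (U'_\alpha)_{\alpha\in\Phi'})$ be RGD-systems of types $(W,S)$ and $(W',S')$. Following \cite{CM06}, an isomorphism $\phi: G\to G'$ is said to \emph{induce an isomorphism} from $\D$ to $\D'$ if
\begin{equation}\label{eq:induce}
\phi(U_\alpha) = x\, U'_{\epsilon(\alpha)\pi(\alpha)}\, x^{-1} \qquad\text{for all } \alpha\in\Phi .
\end{equation}
Here $x\in G'$, the map $\pi: W\to W'$ is an isomorphism with $\pi(S)=S'$, and the sign $\epsilon(\alpha)$ depends only on the irreducible component of $(W,S)$ to which $\alpha$ belongs. The isomorphism problem asks whether every $\phi$ has this form.

The method of \cite{CM06} needs the \emph{torus} $H=\bigcap_\alpha N_G(U_\alpha)$ to be large, and it does not apply over $\FF_2$ and $\FF_3$. Bischof \cite{Bi25} solved the problem for RGD-systems which are generated by root groups of order $2$, provided that both types have rank at least $3$, are $2$-complete (that is, $2<m_{st}<\infty$ for all $s\neq t$) and contain no subdiagram $\tilde A_2$. He uses the hypotheses on the type to locate a chamber from a configuration of maximal finite subgroups.

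We remove these restrictions on the type and on the size of the root groups. Call $\D$ \emph{locally finite} if $S$, the root groups and the torus are finite. Let $Z$ be the kernel of the action of $G$ on its twin building. It is a subgroup of $H$ which centralizes all root groups.

\begin{thmintro}\label{thm:A}
Let $\D$ and $\D'$ be locally finite RGD-systems whose types have no spherical component, and let $\phi: G\to G'$ be an isomorphism. Then there are $x$, $\pi$ and $\epsilon$ as above such that $\phi(Z)=Z'$, $\phi(H)=xH'x^{-1}$ and
\[ \phi(U_\alpha)Z' = x\,U'_{\epsilon(\alpha)\pi(\alpha)}\,x^{-1}Z' \qquad\text{for all } \alpha\in\Phi . \]
If $|Z'|$ is coprime to the orders of the root groups of $\D'$, in particular if $Z'=1$, then $\phi$ induces an isomorphism from $\D$ to $\D'$.
\end{thmintro}

An RGD-system generated by root groups of order $2$ has trivial torus, so Theorem~\ref{thm:A} contains the main theorem of \cite{Bi25}. The theorem allows arbitrary commutator relations and root groups of different characteristics. Hence it also covers the examples of \cite{RR06} with finite root groups and the non-linearizable systems over $\FF_2$ of \cite{Bi26}. Remark~\ref{rem:sharp} shows that the factor $Z'$, the finiteness of the torus and the absence of spherical components are all needed.

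\begin{corintro}\label{cor:B}
Let $G$ and $G'$ be split Kac-Moody groups over finite fields $\FF_q$ and $\FF_{q'}$ whose generalized Cartan matrices have no component of finite type. Then every isomorphism $G\to G'$ induces an isomorphism of their RGD-systems. In particular, if $G\cong G'$, then $q=q'$ and the two Coxeter diagrams are isomorphic.
\end{corintro}

For $q,q'\geq 4$ this is due to Caprace and M\"uhlherr \cite{CM06}. Corollary~\ref{cor:B} supplies the two fields which are excluded in \cite{CM06} and \cite{Ca09}.

\begin{corintro}\label{cor:C}
Let $\D$ be a locally finite RGD-system whose type has no spherical component. Then $\Out(G)$ is finite. If $G$ is generated by root groups $U_\alpha=\{1,u_\alpha\}$ of order $2$, then every automorphism of $G$ is the product of an inner automorphism and an automorphism of the form $u_\alpha\mapsto u_{\epsilon(\alpha)\pi(\alpha)}$.
\end{corintro}

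Our proof does not use maximal finite subgroups. We recover the Borel subgroups $B_+$ and $B_-$ from the way in which $G$ acts on the buildings of $\D'$. The main step is the following result.

\begin{thmintro}\label{thm:D}
Let $\D$ be a locally finite RGD-system of irreducible non-spherical type $(W,S)$. Let $G$ act strongly transitively on a thick locally finite building $\Delta'$ of irreducible non-spherical type $(W',S')$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item some lift of a Coxeter element of $W$ has unbounded orbits on $\Delta'$, and
\item either $W'$ is not affine, or $W$ and $W'$ are affine and $|S'|\leq |S|$.
\end{enumerate}
Then $B_+$ or $B_-$ stabilizes a spherical residue of $\Delta'$.
\end{thmintro}

This is a statement of superrigidity type. Caprace and R\'emy \cite{CR09} proved superrigidity theorems for groups of Kac-Moody type which are lattices in the product of the automorphism groups of their two buildings. That property requires the root groups to be large compared with the growth rate of $W$, and it often fails over $\FF_2$ and $\FF_3$. We use no measure theory. Instead we work with locally finite subgroups normalized by the lift of a Coxeter element, and with an estimate coming from the codistance (Lemma~\ref{lem:fold}). An important input is the description of rank one isometries of buildings by Caprace and Fujiwara \cite{CF10}.

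\subsection*{Overview}

Section~\ref{sec:prelim} collects facts about Coxeter systems, buildings and their CAT(0) realizations. Section~\ref{sec:aut} contains three lemmas on automorphisms of locally finite buildings. In Section~\ref{sec:rgd} we recall RGD-systems and establish the properties that we need. Theorem~\ref{thm:D} is proved in Section~\ref{sec:borel}, and Theorem~\ref{thm:A} and its corollaries in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Coxeter systems}

All Coxeter systems $(W,S)$ have finite rank, and $\ell$ is the length function. \emph{Affine} means irreducible affine, including $\tilde A_1$. For $J\subseteq S$ we put $W_J=\langle J\rangle$. We write $J^\infty$ for the union of the non-spherical components of $J$, and $J^\perp$ for the set of elements of $S\setminus J$ which commute with all elements of $J$.

\emph{Roots} are the $W$-translates of the sets $\alpha_s=\{w\in W\mid \ell(sw)>\ell(w)\}$. They form the set $\Phi$. The root $\alpha$ has the opposite $-\alpha=W\setminus\alpha$ and the reflection $r_\alpha$, and it is \emph{positive} if $1\in\alpha$. We put $\Phi(w)=\{\alpha\in\Phi\mid 1\in\alpha,\ w\notin\alpha\}$. If $w=s_1\cdots s_k$ is reduced, then $\Phi(w)$ consists of the roots
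\begin{equation}\label{eq:beta}
\beta_i=s_1\cdots s_{i-1}\alpha_{s_i}\qquad (1\leq i\leq k).
\end{equation}

An element $w\neq1$ is \emph{straight} if $\ell(w^n)=n\ell(w)$ for all $n\geq 0$. Its powers then lie on a bi-infinite minimal gallery. Hence, for every root $\alpha$,
\begin{equation}\label{eq:halfline}
\{n\in\ZZ\mid w^n\in\alpha\}\ \text{ is empty, a half-line, or all of }\ZZ .
\end{equation}
Non-trivial translations in an affine Coxeter group are straight. A \emph{Coxeter element} is a product of the elements of $S$, each taken once.

\begin{proposition}\label{prop:cox}
Let $(W,S)$ be irreducible and non-spherical.
\begin{enumerate}[label=(\alph*)]
\item Coxeter elements are straight.
\item For $J\subsetneq S$ the subgroup $W_J$ has infinite index in $W$.
\item There is a finite set of positive roots such that every positive root contains one of them.
\end{enumerate}
\end{proposition}
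\begin{proof}
Part (a) is the main result of \cite{Sp09}, and (b) is \cite[Proposition 4.2]{De82}. A positive root contains only finitely many positive roots, and the minimal positive roots are finite in number by \cite[Theorem 2.8]{BrH93}. This gives (c).
\end{proof}

The next lemma is related to the regular elements of \cite[Section 5]{CH15}.

\begin{lemma}\label{lem:regular}
If $(W,S)$ is irreducible and non-spherical, then there is a straight element $w$ such that no $w^m$ with $m\neq0$ commutes with a reflection.
\end{lemma}
\begin{proof}
If $W$ is affine, take a translation which is parallel to no wall. Otherwise let $w$ be a Coxeter element, and assume that $w^m$ commutes with $r_\alpha$. Then $w^{2m}\alpha=\alpha$. By \eqref{eq:halfline} we may choose the sign of $\alpha$ so that all $w^n\alpha$ are positive. In the standard geometric representation, the sum $\lambda$ of this finite orbit is a non-zero vector with non-negative coordinates, and $w\lambda=\lambda$. Each $s\in S$ occurs once in $w$ and changes only its own coordinate. So every $s$ fixes $\lambda$, and $\lambda$ is in the kernel of the Gram matrix $M$. By the Perron-Frobenius theorem, $1$ is the largest eigenvalue of the non-negative irreducible matrix $I-M$. Thus $M$ is positive semidefinite and singular, and $W$ is affine. This is a contradiction.
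\end{proof}

\subsection*{Buildings}

We use the terminology of \cite{AB08}. A building is a pair $\Delta=(\C,\delta)$, and automorphisms preserve types. The building is \emph{locally finite} if its panels are finite. For a group $G$ acting on $\Delta$ we write $G_x$ for the stabilizer of a chamber $x$, and $G_{x,y}=G_x\cap G_y$.

Let $G$ act strongly transitively on a thick building $\Delta$. Then $G_x$ is transitive on the chambers at any given Weyl distance from $x$. The residues stabilized by $G_x$ are those which contain $x$. Their stabilizers are precisely the subgroups containing $G_x$, and each such residue is an orbit of its stabilizer \cite[Chapter 6]{AB08}.

\begin{lemma}\label{lem:building}
Let $G$ act strongly transitively on a thick building $\Delta$ of type $(W,S)$.
\begin{enumerate}[label=(\alph*)]
\item If $x$ lies on a minimal gallery from $y$ to $z$, then $G_x=G_{x,y}G_{x,z}$.
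\item If $(W,S)$ is irreducible and non-spherical, then there is $g\in G$ with unbounded orbits such that, for every spherical residue $R$, the projection $\proj_R(g^nR)$ is a single chamber for all but finitely many $n\in\ZZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $b\in G_x$ we have $\delta(y,bz)=\delta(y,x)\delta(x,z)=\delta(y,z)$. So $hz=bz$ for some $h\in G_y$. A minimal gallery is determined by its type and its ends. Hence $h$ fixes $x$, and $h^{-1}b\in G_{x,z}$.

(b) Let $w$ be as in Lemma~\ref{lem:regular}. Choose $g$ and a chamber $c$ with $\delta(c,g^nc)=w^n$ for all $n$. Let $R$ have spherical type $J$, and let $w_n$ be the shortest element of $\delta(R,g^nR)$. Then $w_n=a_nw^nb_n$, where $a_n$ and $b_n$ range over a finite set. The projection has type $J\cap w_nJw_n^{-1}$ by \cite[Lemma 5.36]{AB08}. If this set is non-empty, then $w^n$ conjugates an element of $b_nJb_n^{-1}$ to an element of $a_n^{-1}Ja_n$. If this happened for infinitely many $n$, the same pair of reflections would occur twice. Then a non-trivial power of $w$ would commute with a reflection.
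\end{proof}

\subsection*{CAT(0) realizations}

Let $\Delta$ be locally finite. Its Davis realization $Y=|\Delta|$ is a proper CAT(0) space \cite[Chapter 12]{AB08}. If $\Delta$ is affine, we take for $Y$ the usual Euclidean building, of dimension $|S|-1$. The chambers whose (compact) realization contains a point $p\in Y$ form a spherical residue $\sigma(p)$. We have $\sigma(q)\subseteq\sigma(p)$ for $q$ close to $p$. An automorphism fixes $p$ if and only if it stabilizes $\sigma(p)$. The orbits of $\Aut(\Delta)$ on $Y$ are closed and discrete.

Apartments are convex in $Y$. Inside an apartment, half-spaces are convex, and the stabilizer of a point in $W$ is generated by the reflections in the walls through it. A wall which meets the interior of a geodesic segment either contains the segment, or meets it in one point and strictly separates its ends \cite[Lemmas 2.2.6 and 2.3.1]{No11}.

Fix a base point $o\in Y$ and put $\|g\|=d(o,go)$. A set of automorphisms is \emph{bounded} if $\|\cdot\|$ is bounded on it. A group is bounded if and only if it fixes a point, if and only if it stabilizes a spherical residue. By local finiteness, a bounded sequence of automorphisms has a subsequence which \emph{converges} to an automorphism $g$, in the sense that on each ball it is eventually equal to $g$.

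Every automorphism $t$ is semisimple \cite{Br99}: the convex function $p\mapsto d(p,tp)$ attains its minimum $|t|$ on a non-empty closed convex set $\Min(t)$. This set meets every non-empty closed convex $\langle t\rangle$-invariant set \cite[II.6.2]{BH99}. If $|t|>0$, then $t$ is \emph{hyperbolic} and $\Min(t)$ is the union of its axes. They have the same attracting and repelling ends $\zeta^+,\zeta^-\in\partial Y$. An automorphism $g$ fixes $\zeta^+$ if and only if $\{t^{-n}gt^n\mid n\geq0\}$ is bounded.

\begin{lemma}\label{lem:nofix}
A group $G$ acting strongly transitively on a thick locally finite building fixes no point of $\partial Y$.
\end{lemma}
\begin{proof}
Otherwise $G_x$ fixes pointwise a ray starting in the chamber $x$. Then $x\in\sigma(p)$ for every point $p$ of the ray, so the ray is bounded.
\end{proof}

A geodesic line has \emph{rank one} if it bounds no flat half-plane. A hyperbolic automorphism has rank one if its axes do.

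\begin{proposition}\label{prop:rankone}
Let $t$ be a hyperbolic automorphism of $\Delta$ with ends $\zeta^\pm$.
\begin{enumerate}[label=(\alph*)]
\item If the type of $\Delta$ is irreducible and not affine, and if $t$ stabilizes no proper residue, then $t$ has rank one.
\item If $t$ has rank one, then every $\xi\in\partial Y\setminus\{\zeta^+\}$ is joined to $\zeta^+$ by a line of rank one, and $t^n\xi\to\zeta^-$ as $n\to-\infty$.
\item Let $L$ be a line of rank one. The lines parallel to $L$ stay in a bounded neighbourhood of $L$, and the automorphisms of finite order fixing both ends of $L$ form a bounded set.
\end{enumerate}
\end{proposition}
\begin{proof}
By \cite[Theorem 5.1]{CF10}, if $t$ is not of rank one, then it stabilizes a residue with Weyl group $W_I\times W_J$, where either both factors are infinite, or $W_I$ is affine and $W_J$ is finite. This implies (a). Part (b) is \cite[Lemma III.3.3]{Ba95}. In (c), the union of the parallels splits as $Y_0\times\RR$, and $Y_0$ is bounded because $Y$ is proper. An element of finite order fixing both ends preserves this splitting and is trivial on $\RR$.
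\end{proof}

\section{Automorphisms of locally finite buildings}\label{sec:aut}

\begin{convention}
In this section $\Delta$ is a locally finite building of type $(W,S)$ such that $\Aut(\Delta)$ is transitive on chambers, and $Y=|\Delta|$.
\end{convention}

\begin{lemma}\label{lem:generated}
For every $C$ there is $C'$ with the following property. If a finite group $P\leq\Aut(\Delta)$ is generated by elements $g$ with $\|g\|\leq C$, then $\|g\|\leq C'$ for all $g\in P$.
\end{lemma}
\begin{proof}
Otherwise there are such groups $P_n$ for which the $P_n$-fixed point $p_n$ nearest to $o$ satisfies $d_n:=d(o,p_n)\to\infty$. Let $z_n\in[p_n,o]$ be at distance $1$ from $p_n$. Then $z_n$ is at distance $1$ from the fixed point set of $P_n$. By convexity, each of the given generators of $P_n$ moves $z_n$ by at most $C/d_n$. After passing to a subsequence, there are $h_n\in\Aut(\Delta)$ such that $h_nz_n$ converges to a point $z$. The orbit of $z$ is discrete. So for large $n$ all generators of $P_n$ fix $h_n^{-1}z$. But $d(z_n,h_n^{-1}z)\to0$, a contradiction.
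\end{proof}

\begin{lemma}\label{lem:min}
Let $t\in\Aut(\Delta)$ and let $P\leq\Aut(\Delta)$ be finite. Suppose there is $C$ such that, for all $n\geq1$, the group $P_n=\langle t^iPt^{-i}\mid -n\leq i\leq n\rangle$ fixes a point at distance at most $Cn$ from $o$. Then $P$ fixes a point of $\Min(t)$.
\end{lemma}
\begin{proof}
Let $n$ be a power of $2$, and let $y$ be a fixed point of $P_{2n}$ with $d(o,y)\leq 2Cn$. Then $d(y,t^ny)\leq C_1n$, where $C_1=4C+\|t\|$. For an isometry $g$ and a point $q$, the midpoint $m$ of $[q,gq]$ satisfies $d(m,gm)\leq\frac12 d(q,g^2q)$. Start with $q=y$ and apply this successively to $g=t^{n/2},t^{n/4},\dots,t$. We obtain a point $z_n$ in the convex hull of $\{t^iy\mid 0\leq i<n\}$ with $d(z_n,tz_n)\leq C_1$. The group $P_n$ fixes these points $t^iy$, and hence $z_n$. So $P$ fixes $t^iz_n$ for $|i|\leq n$.

Choose $h_n\in\Aut(\Delta)$ such that the sequence $h_nz_n$ is bounded. Then the sequences $h_nth_n^{-1}$ and $h_ngh_n^{-1}$, for $g\in P$, are bounded. After passing to a subsequence we have $h_nz_n\to z$, $h_nth_n^{-1}\to\tau$ and $h_ngh_n^{-1}\to\bar g$. Each $\bar g$ fixes the orbit $\langle\tau\rangle z$ pointwise, and hence its closed convex hull. This hull contains a point $z^*\in\Min(\tau)$.

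For large $n$ the automorphisms $h_nth_n^{-1}$ and $h_ngh_n^{-1}$ agree with $\tau$ and $\bar g$ near $z^*$. Thus $h_n^{-1}z^*$ is fixed by $P$, and it is a local minimum of the displacement function of $t$. By convexity it lies in $\Min(t)$.
\end{proof}

The following lemma is in the spirit of the results on parabolic closures in \cite{CF10} and \cite{CMa13}.

\begin{lemma}\label{lem:residue}
Let $(W,S)$ be irreducible, and let $t$ be a hyperbolic automorphism which stabilizes a proper residue. Then there is a proper residue which is stabilized by every automorphism fixing a point of $\Min(t)$.
\end{lemma}
\begin{proof}
For an axis $L$ of $t$, let $J(L)$ be the union of the types of the residues $\sigma(p)$ with $p\in L$. Any closed subsegment of length $|t|$ gives the same union. The $J(L)$-residue containing $\sigma(p)$ is locally constant in $p\in L$, and hence constant. Call it $R(L)$. It is $t$-invariant and not spherical, so $J(L)^\infty\neq\emptyset$.

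\emph{Claim: If $R_1\subseteq R(L)$ is a $t$-invariant residue of type $J_1$, then $J(L)^\infty\subseteq J_1$.}

Put $J=J(L)$. Fix $y\in L$ and $x\in\sigma(y)$, and let $D$ be the gallery distance from $x$ to $R_1$. For $n\geq 1$ we have $\delta(x,t^nx)=avb$, with $v\in W_{J_1}$ and with $a,b\in W_J$ of length at most $D$. Take an apartment containing $x$ and $t^nx$, and identify it with $W$ so that $x=1$. It contains the segment $I_n=[y,t^ny]$. Apart from at most $2D$ exceptions, the walls separating $x$ from $t^nx$ have their reflections in $Q=aW_{J_1}a^{-1}\leq W_J$. So if $n$ is large, the interior of $I_n$ contains a closed segment $I$ of length $|t|$ with the following property: every wall meeting $I$ contains $I_n$ or has its reflection in $Q$.

Let $\Gamma$ be generated by the reflections in the walls meeting $I$. Equivalently, $\Gamma$ is generated by the stabilizers of the points of $I$, so $\Gamma\leq W_J$. As $I$ is connected, $\Gamma$ is transitive on the chambers of the apartment which meet $I$. If $x_0\in W_J$ is one of them, it follows that $\Gamma$ contains $x_0W_Kx_0^{-1}$ for the type $K$ of each $\sigma(p)$ with $p\in I$. Hence $\Gamma=W_J$.

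Let $F$ be the finite group generated by the reflections in the walls containing $I_n$. Let $Q_0\leq Q$ be generated by the reflections in the other walls meeting $I$. Since $F$ fixes $I_n$ pointwise, it normalizes $Q_0$. So $W_J=Q_0F$, and $W_{J_1}$ has finite index in $W_J$. The claim follows from Proposition~\ref{prop:cox}(b).

If $J(L)^\infty=S$, then $R(L)$ is the whole building, and the claim contradicts our hypothesis. Hence $\emptyset\neq J(L)^\infty\neq S$. By irreducibility, $J(L)^\infty\cup(J(L)^\infty)^\perp$ is a proper subset of $S$, and it contains $J(L)$. Let $\hat R(L)$ be the residue of this type containing $R(L)$.

The set of points $p$ with $\sigma(p)\subseteq R(L)$ is open and $t$-invariant. So it contains every axis $L'$ close to $L$, and then $R(L')\subseteq R(L)$. The claim gives $J(L)^\infty\subseteq J(L')\subseteq J(L)$. Thus $J(L')^\infty=J(L)^\infty$ and $\hat R(L')=\hat R(L)$. Since $\Min(t)$ is connected, $\hat R(L)$ does not depend on $L$. An automorphism fixing $p\in\Min(t)$ stabilizes $\sigma(p)$, and therefore $\hat R(L)$.
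\end{proof}

\section{Groups of Kac-Moody type}\label{sec:rgd}

\subsection*{Root group data and twin buildings}

For the axioms of an RGD-system $\D=(G,(U_\alpha)_{\alpha\in\Phi})$ and the facts below we refer to \cite{Ti92}, \cite[Chapter 8]{AB08} and \cite[Section 2]{CM06}. Let $B_+$ (resp.\ $B_-$) be generated by the torus $H$ and the root groups of the positive (resp.\ negative) roots. The group $G$ acts on a thick twin building with halves $\Delta_\pm=(\C_\pm,\delta_\pm)$, where $\C_\pm=G/B_\pm$, and with codistance $\delta_*$. It is strongly transitive on each half, and transitive on the pairs of chambers at any given codistance.

The chambers $c_\pm$ fixed by $B_\pm$ are opposite, and $H=B_+\cap B_-$. Let $N$ be the stabilizer of the twin apartment $\Sigma=\Sigma_+\cup\Sigma_-$ containing them. Then $N/H=W$, $\Sigma_\pm=Wc_\pm$ and $\delta_*(c_+,wc_-)=w$. A \emph{lift} of $w$ is a preimage in $N$. It conjugates $U_\alpha$ to $U_{w\alpha}$. The group $\langle U_\alpha,U_{-\alpha}\rangle$ contains a lift of $r_\alpha$, and $G$ is generated by $H$ and the groups $U_{\pm\alpha_s}$. We also use the following.

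\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $U_\alpha$ fixes $wc_+$ for $w\in\alpha$, and $wc_-$ for $w\notin\alpha$. If $w,ws\in\alpha$, then $U_\alpha$ fixes every chamber of the $s$-panel of $wc_+$.
\item\label{G2} With the notation of \eqref{eq:beta}, the set $U_w=U_{\beta_1}\cdots U_{\beta_k}$ is a group of order $\prod_i|U_{\beta_i}|$. It is simply transitive on $\{x\in\C_+\mid\delta_+(c_+,x)=w\}$. The stabilizer of the pair $(c_+,wc_-)$ is $B_w:=HU_w$.
\item\label{G3} Let $x$ be a chamber and $\mathcal P$ an $s$-panel of the other half. There is a unique chamber $y^*\in\mathcal P$ at which $\ell(\delta_*(x,\cdot))$ is maximal on $\mathcal P$. All other $y\in\mathcal P$ satisfy $\delta_*(x,y)=\delta_*(x,y^*)s$.
\item\label{G4} An element which fixes two opposite chambers, and all chambers adjacent to one of them, lies in $Z$.
\end{enumerate}

The \emph{opposite} system $(G,(U_{-\alpha})_{\alpha\in\Phi})$ is an RGD-system with the same $N$ and with $B_+$ and $B_-$ interchanged.

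\begin{convention}
From now on $\D$ is locally finite. Then $\Delta_+$ and $\Delta_-$ are locally finite, and the groups $B_w$ are finite. Hence a subset of $G$ which is bounded on both $|\Delta_+|$ and $|\Delta_-|$ is finite. In particular, $\langle U_\alpha,U_{-\alpha}\rangle$ is finite for every root $\alpha$.
\end{convention}

\subsection*{Locally finite subgroups}

Let $t$ be a lift of a straight element $w$. For integers $i<j$, property \ref{G2} gives
\begin{equation}\label{eq:product}
t^iB_+t^{-i}\cap t^jB_-t^{-j}=t^iB_{w^{j-i}}t^{-i}=\prod_{k=i}^{j-1}t^kB_wt^{-k}.
\end{equation}
Let $A_n$ be this finite group for $(i,j)=(-n,n)$, and put
\[ A(t)=\bigcup_{n\geq1}A_n=\langle t^kB_wt^{-k}\mid k\in\ZZ\rangle . \]
This group is locally finite and normalized by $t$. It is generated by $H$ and those $U_\alpha$ for which $w^{-n}\in\alpha$ and $w^n\notin\alpha$ for large $n$. Passing to the opposite system interchanges $A(t)$ and $A(t^{-1})$.

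\begin{lemma}\label{lem:At}
Let $t$ be a lift of a straight element $w$.
\begin{enumerate}[label=(\alph*)]
\item If $w$ is a Coxeter element, then $G=\langle A(t),A(t^{-1})\rangle$.
\item If $G$ acts chamber-transitively on a locally finite building, then every finite subgroup of $A(t)$ fixes a point of $\Min(t)$ in its realization.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The subgroup in question contains $H$ and the groups $U_{\pm\beta_i}$ of \eqref{eq:beta}. The reflections $r_{\beta_i}$ generate $W$, so it contains $N$. Every root is a $W$-translate of some $\beta_i$, so it contains all root groups.

(b) It suffices to consider $P=A_m$. In the notation of Lemma~\ref{lem:min} we have $P_n\leq A_{m+n}$. By \eqref{eq:product},
\[ A_{m+n}=t^{-(m+n)}(B_wt)^{2(m+n)}t^{-(m+n)} . \]
So $\|g\|\leq Cn$ for all $g\in P_n$, with $C$ independent of $n$. The circumcentre of $P_no$ is a fixed point at distance at most $Cn$ from $o$, and Lemma~\ref{lem:min} applies.
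\end{proof}

\subsection*{An estimate from the codistance}

The point of the next lemma is that the bound does not depend on $w$.

\begin{lemma}\label{lem:fold}
Let $G$ act by isometries on a metric space with base point $o$. Suppose that $d(o,go)\leq C$ for all $g\in\bigcup_{v\in W}B_v$. Let $b\in B_+$, and let $k$ be the gallery distance from $bc_-$ to $c_-$. Let $\dot w$ be a lift of $w\in W$, and let $u\in U_w$ satisfy $u\dot wc_+=b\dot wc_+$. Then
\[ d(b\dot wo,\,u\dot wo)\leq(k+1)C . \]
\end{lemma}
\begin{proof}
Put $x=b\dot wc_+$. For $y\in\C_-$ with $\delta_*(x,y)=v$ define
\[ F(y)=\{go\mid g\in G,\ gc_+=x,\ gvc_-=y\}. \]
The elements $g$ occurring here form a left coset of $B_v$. So $F(y)$ is non-empty and has diameter at most $C$.

Let $y\neq y^*$ lie in an $s$-panel $\mathcal P$, with $y^*$ as in \ref{G3}. If $gc_+=x$ and $gvc_-=y$, then $gvsc_-$ is a chamber of $\mathcal P$ at codistance $vs$ from $x$. So it is $y^*$. This shows that
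\begin{equation}\label{eq:incl}
F(y)\subseteq F(y^*)\qquad\text{for all }y\in\mathcal P .
\end{equation}

Taking $g=b\dot w$ we see that $\delta_*(x,bc_-)=w^{-1}$ and $b\dot wo\in F(bc_-)$. The element $u$ fixes $wc_-$. Taking $g=u\dot w$ we see that $\delta_*(x,wc_-)=1$ and $u\dot wo\in F(wc_-)$.

There is a gallery of length $k+\ell(w)$ from $bc_-$ through $c_-$ to $wc_-$. Along it, $\ell(\delta_*(x,\cdot))$ falls from $\ell(w)$ to $0$ and changes by at most $1$ in each step. Hence there are $k'\leq k$ steps in which it does not decrease. Put $y_0=bc_-$. For $1\leq i\leq k'$ let $y_i$ be the chamber $y^*$ in the panel of the $i$-th such step. By \eqref{eq:incl}, the set $F(\cdot)$ can only shrink in a decreasing step, and $F(y_i)$ contains the sets of both chambers of the $i$-th non-decreasing step. Therefore $F(y_{i-1})$ meets $F(y_i)$ for each $i$, and $F(wc_-)\subseteq F(y_{k'})$. The estimate follows.
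\end{proof}

\subsection*{Normal subgroups}

\begin{lemma}\label{lem:normal}
Let $(W,S)$ be irreducible and non-spherical. A normal subgroup of $G$ either lies in $Z$ or is transitive on both $\C_+$ and $\C_-$. If two normal subgroups commute, then one of them lies in $Z$.
\end{lemma}
\begin{proof}
A normal subgroup is trivial or transitive on each half \cite[Lemma 6.61]{AB08}. If it is trivial on one half, then it preserves the codistance from a chamber of that half, so it is not transitive on the other half.

Suppose that $M_1$ and $M_2$ commute and are both transitive on $\C_+$. Choose $r,s\in S$ with $rs\neq sr$, and $z\in M_2$ with $\delta_+(c_+,zc_+)=s$. As $z$ centralizes $M_1$, we have $\delta_+(x,zx)=s$ for all $x\in\C_+$. Let $x$ be $r$-adjacent to $c_+$. The galleries $(c_+,x,zx)$ and $(c_+,zc_+,zx)$ give $rs=\delta_+(c_+,zx)=sr$, a contradiction.
\end{proof}

\section{Bounded Borel subgroups}\label{sec:borel}

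In this section we prove Theorem~\ref{thm:D}.

\begin{convention}
We keep the hypotheses of Theorem~\ref{thm:D} and put $Y=|\Delta'|$. Boundedness and $\|\cdot\|$ refer to $Y$. We let $t$ be a lift of a Coxeter element $w\in W$ which is hyperbolic on $Y$, with ends $\zeta^\pm$. The base point $o$ is chosen on an axis of $t$.
\end{convention}

\subsection*{The non-affine case}

In this subsection $W'$ is not affine.

\begin{lemma}\label{lem:ends}
The element $t$ has rank one. After possibly replacing $\D$ by the opposite system, $A(t)$ fixes $\zeta^-$ but not $\zeta^+$, and $A(t^{-1})$ fixes $\zeta^+$ but not $\zeta^-$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:At}, the group $G$ is generated by elements which fix a point of $\Min(t)=\Min(t^{-1})$. As $G$ stabilizes no proper residue of $\Delta'$, Lemma~\ref{lem:residue} shows that $t$ stabilizes none either. So $t$ has rank one by Proposition~\ref{prop:rankone}(a).

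Let $y_n\in\Min(t)$ be fixed by $A_n$. By Proposition~\ref{prop:rankone}(c), a subsequence converges to $\zeta^+$, to $\zeta^-$ or to a point $y\in\Min(t)$. The limit is fixed by $A(t)$. In the last case $A(t)$ fixes $\langle t\rangle y$ pointwise, and hence both ends. Thus $A(t)$ fixes at least one of $\zeta^\pm$, and so does $A(t^{-1})$. By Lemmas~\ref{lem:At}(a) and~\ref{lem:nofix}, neither end is fixed by both groups.
\end{proof}

We adopt the normalization of Lemma~\ref{lem:ends}. It is preserved when $t$ is replaced by $t^{-1}$.

\begin{lemma}\label{lem:bounded}
The set $\bigcup_{v\in W}B_v$ is bounded.
\end{lemma}
\begin{proof}
\emph{Claim 1: If $w^n\in\alpha$ for all $n\in\ZZ$, then $U_\alpha$ fixes $\zeta^+$ and $\zeta^-$.}

Let $Q$ be the group of elements of $B_-$ which fix $t^nc_+$ for all large $n$. By \eqref{eq:product}, applied to $t^{-1}$, we have
\[ Q=\langle t^kB_{w^{-1}}t^{-k}\mid k\geq1\rangle\leq A(t^{-1}). \]
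So $Q$ is a torsion group fixing $\zeta^+$. If $Q$ were bounded, then $B_{w^{-1}}$ would fix $\zeta^-$, and so would $A(t^{-1})$. Hence $Q$ is unbounded.

Let $u\in U_\alpha$. It fixes all $t^nc_+$ by \ref{G1}. Therefore the stabilizer $Q_0$ of $uc_-$ in $Q$ is contained in $uQu^{-1}$. It has finite index in $Q$, because $\Delta_-$ is locally finite. So $Q_0$ is an unbounded torsion group fixing $\zeta^+$ and $u\zeta^+$. Proposition~\ref{prop:rankone}(b) and (c) force $u\zeta^+=\zeta^+$. Replacing $t$ by $t^{-1}$ gives $u\zeta^-=\zeta^-$.

\emph{Claim 2: Let $\Psi$ be the set of roots containing $w^n$ for all $n\geq0$. Then $\bigcup_{\alpha\in\Psi}U_\alpha$ is bounded.}

For the roots containing all powers of $w$ this follows from Claim 1 and Proposition~\ref{prop:rankone}(c). For any other $\alpha\in\Psi$ there is $k\geq0$ with $w^{-k}\in\alpha$ and $w^{-k-1}\notin\alpha$. Then $U_\alpha\leq t^{-k}B_{w^{-1}}t^k$. The union of these groups over $k\geq0$ is bounded, since $B_{w^{-1}}$ is finite and fixes $\zeta^+$.

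Now let $\beta_i$ be the roots \eqref{eq:beta} of $w$. Since $w$ is straight, $-w^{-1}\beta_i\in\Psi$. Every root is a $W$-translate of one of these roots, and a root containing a member of $\Psi$ belongs to $\Psi$. So Proposition~\ref{prop:cox}(c) shows that finitely many $W$-translates of $\Psi$ cover the set of positive roots. By Claim 2, the union of all positive root groups is bounded. Each $B_v$ is finite and generated by $H$ and positive root groups. Lemma~\ref{lem:generated} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $(b_m)$ be a sequence in $G$ such that each chamber of $\Delta_+$ is fixed by almost all $b_m$. Then $b_m\zeta\to\zeta$ for every $\zeta\in G\zeta^+$.
\end{lemma}
\begin{proof}
The hypothesis is invariant under conjugation, so we may take $\zeta=\zeta^+$. Let $C$ bound $\|\cdot\|$ on $\bigcup_vB_v$. It suffices to show the following: if $j\geq 1$ and $b$ fixes $c_+$ and $t^jc_+$, then the ray from $o$ to $b\zeta^+$ passes within distance $2C$ of $t^jo$.

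For $n>j$ let $u_n\in U_{w^n}$ satisfy $u_nt^nc_+=bt^nc_+$. By Lemma~\ref{lem:fold}, the distance between $u_nt^no$ and $bt^no$ is bounded independently of $n$. Hence $u_nt^no\to b\zeta^+$.

The elements $u_n$ and $b$ agree on every minimal gallery from $c_+$ to $t^nc_+$. As $w$ is straight, $u_n$ fixes $t^jc_+$. It also fixes $t^nc_-$, so $u_n\in t^jB_{w^{n-j}}t^{-j}$. Thus $u_n$ moves both $o$ and $t^jo$ by at most $C$. The segment $[u_no,u_nt^no]$ contains $u_nt^jo$. By convexity, $[o,u_nt^no]$ passes within distance $2C$ of $t^jo$. Now let $n\to\infty$.
\end{proof}

The angle argument in the next proof is a simple case of the $\pi$-convergence of Papasoglu and Swenson \cite{PS09}.

\begin{proposition}\label{prop:nonaffine}
The group $B_+$ is bounded.
\end{proposition}
\begin{proof}
Assume not. The subgroup fixing all chambers at distance at most $m$ from $c_+$ has finite index in $B_+$. So it contains an element $b_m$ with $\|b_m\|\geq m$. After passing to a subsequence, $b_mo\to\theta$ and $b_m^{-1}o\to\theta'$, with $\theta,\theta'\in\partial Y$.

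By Lemma~\ref{lem:ends} there is $g\in A(t)$ with $g\zeta^+\notin\{\zeta^+,\zeta^-\}$. The $\langle t\rangle$-orbit of $g\zeta^+$ is infinite by Proposition~\ref{prop:rankone}(b). So we can choose $\zeta\in G\zeta^+\setminus\{\theta,\theta'\}$.

For $p\in Y$ consider the triangle with vertices $p$, $b_mp$ and $b_m\zeta$. By \cite[II.9.3]{BH99},
\[ \angle_p(b_mp,b_m\zeta)+\angle_p(b_m^{-1}p,\zeta)=\angle_p(b_mp,b_m\zeta)+\angle_{b_mp}(p,b_m\zeta)\leq\pi . \]
Angles at a fixed point are continuous \cite[II.9.2]{BH99}. So Lemma~\ref{lem:cont} gives
\[ \angle_p(\theta,\zeta)+\angle_p(\theta',\zeta)\leq\pi . \]
By Proposition~\ref{prop:rankone}(b) there is a line from $\theta$ to $\zeta$. For every point $p$ on it we obtain $\angle_p(\theta',\zeta)=0$. As $p$ tends to $\zeta$, these angles converge to the angular distance $\angle(\theta',\zeta)$ by \cite[II.9.8]{BH99}. Thus $\theta'=\zeta$, a contradiction.
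\end{proof}

\subsection*{The affine case}

\begin{proposition}\label{prop:affine}
If $W$ and $W'$ are affine and $|S'|\leq|S|$, then $B_+$ or $B_-$ is bounded.
\end{proposition}
\begin{proof}
Put $n=|S|-1$, so that $\dim Y\leq n$. Let $\Lambda\leq N$ be the preimage of the translation subgroup of $W$. It is finitely generated with finite commutator subgroup, so its centre has finite index. A suitable power of the centre is a subgroup $T\cong\ZZ^n$ which is normal and of finite index in $N$, and central in $\Lambda$.

The elements of $T$ which fix a point of $Y$ form a subgroup normalized by $N$. The linear part $W_0$ of $W$ acts irreducibly, so this subgroup is trivial or of finite index. It is trivial, because a power of $t$ lies in $T$. Hence $T$ acts freely, and therefore properly.

By the flat torus theorem \cite[II.7.1]{BH99} and since $\dim Y\leq n$, the set $E=\bigcap_{g\in T}\Min(g)$ is an $n$-dimensional flat, and $\dim Y=n$. The flat $E$ is $N$-invariant, and $T$ acts on it as a lattice of translations. It is an apartment of the complete apartment system of $Y$ \cite[Theorem 11.53]{AB08}.

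As $\Lambda$ centralizes $T$, it acts on $E$ by translations, and $H$ acts trivially. So $W$ acts on $E$. By matching a special vertex with a fixed point of its stabilizer, we identify the Euclidean Coxeter complex of $W$ with $E$, affinely and $W$-equivariantly. A root $\alpha$ becomes a closed half-space $\bar\alpha\subseteq E$ with boundary $\partial\alpha$ and inner unit normal $\nu_\alpha$. Let $F_\alpha$ be the closed convex set of points of $E$ fixed by $U_\alpha$. Then $F_{v\alpha}=vF_\alpha$ for $v\in W$.

\emph{Claim 1: Let $\Psi$ be a finite set of roots whose normals have positive inner product with a common vector. Then $\bigcap_{\alpha\in\Psi}F_\alpha\neq\emptyset$.}

Choose $g\in T$ whose translation vector has negative inner product with these normals and is parallel to no wall of the building $Y$ in $E$. The ends of $g$ lie in the interiors of opposite chambers at infinity, so $\Min(g)=E$. The groups $U_\alpha$ with $\alpha\in\Psi$ generate a finite subgroup of $A(g)$. Now apply Lemma~\ref{lem:At}(b).

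\emph{Claim 2: $F_\alpha$ is $E$ or a half-space, and it contains $\bar\alpha$ or $\overline{-\alpha}$.}

The stabilizer of $\alpha$ in $T$ has rank $n-1$ and normalizes the finite group $L_\alpha=\langle U_\alpha,U_{-\alpha}\rangle$. So it has a subgroup $T_\alpha$ of finite index which centralizes $L_\alpha$. The convex set $F_\alpha$ is $T_\alpha$-invariant, so it is a slab parallel to $\partial\alpha$. By Claim 1 it meets all of its $T$-translates. Hence it is $E$ or a half-space. It remains to show that $\partial\alpha\subseteq F_\alpha$.

By the flat torus theorem, $\bigcap_{g\in T_\alpha}\Min(g)$ splits as $Y_\alpha\times\RR^{n-1}$. The group $L_\alpha$ preserves this splitting and is trivial on the second factor. The factor $Y_\alpha$ is a one-dimensional CAT(0) space, that is, a real tree. We have $E=L\times\RR^{n-1}$ for a line $L\subseteq Y_\alpha$. The line $L$ and the fixed subtrees of $U_\alpha$ and $U_{-\alpha}$ meet pairwise, by Claim 1 and the finiteness of $L_\alpha$. So they have a common point $p$. The hyperplane $\{p\}\times\RR^{n-1}$ of $E$ is fixed by $L_\alpha$, which contains a lift of $r_\alpha$. Thus it is $\partial\alpha$.

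\emph{Claim 3: Either $\bar\alpha\subseteq F_\alpha$ for all $\alpha$, or $\overline{-\alpha}\subseteq F_\alpha$ for all $\alpha$.}

Otherwise there are roots $\alpha$ and $\beta$ such that $F_\alpha$ and $F_\beta$ are half-spaces with inner normals $\nu_\alpha$ and $-\nu_\beta$. The orbit $W_0\nu_\alpha$ is invariant under $-1$. The symmetric operator $\xi\mapsto\sum_{a\in W_0\nu_\alpha}\langle a,\xi\rangle a$ commutes with $W_0$, so it is a positive scalar. Hence $\nu_\beta$ is a positive linear combination of the vectors in
\[ \Omega=\{a\in W_0\nu_\alpha\mid\langle a,\nu_\beta\rangle>0\}. \]
For each $a\in\Omega$ choose a root $\alpha_a\in W\alpha$ with normal $a$, translated far in the direction $a$. Then $\bigcap_{a\in\Omega}F_{\alpha_a}$ is disjoint from $F_\beta$. This contradicts Claim 1, applied with the vector $\nu_\beta$.

In the first case of Claim 3 the group $B_+$ fixes the fundamental alcove of $W$ in $E$. In the second case $B_-$ does.
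\end{proof}

Propositions~\ref{prop:nonaffine} and~\ref{prop:affine} prove Theorem~\ref{thm:D}.

\section{The main result}\label{sec:main}

We first pass from commensurable chamber stabilizers to equal ones.

\begin{proposition}\label{prop:comm}
Let a group $G$ act strongly transitively on two thick locally finite buildings $\Delta$ and $\Delta'$ of irreducible non-spherical types. If the chamber stabilizers of the two actions are commensurable, then they are conjugate.
\end{proposition}
\begin{proof}
A subgroup is bounded on $\Delta$ if and only if it is bounded on $\Delta'$.

\emph{Claim 1: For every chamber $x$ of $\Delta$, some orbit of $G_x$ on $\Delta'$ is a spherical residue.}

Let $R'$ be a minimal spherical residue of $\Delta'$ stabilized by $G_x$, and put $P=\Stab(R')$. As $P$ is bounded and contains $G_x$, it is the stabilizer of a spherical residue $R\ni x$ of $\Delta$. By Lemma~\ref{lem:building}(b) there is $g\in G$ such that $\proj_R(gR)$ is a single chamber. Multiplying $g$ by an element of $P$, we may assume that this chamber is $x$. Then $P\cap gPg^{-1}\leq G_x$.

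Choose $y'\in gR'$ and put $x'=\proj_{R'}y'$. Then $G_{x',y'}\leq P\cap gPg^{-1}\leq G_x$. For $z'\in R'$ the chamber $x'$ lies on a minimal gallery from $y'$ to $z'$. So Lemma~\ref{lem:building}(a) gives $G_{x'}z'=G_{x',y'}z'\subseteq G_xz'$. Therefore $G_xx'$ is the orbit of $x'$ under $\langle G_x,G_{x'}\rangle$, and this orbit is a residue. This proves the claim.

\emph{Claim 2: There are chambers $x_-,x,x_+$ of $\Delta$ such that $x$ lies on a minimal gallery from $x_-$ to $x_+$, and such that $G_{x,x_-}$ and $G_{x,x_+}$ each fix a chamber of $\Delta'$.}

Let $g$ be given by Lemma~\ref{lem:building}(b) for $\Delta'$. It is hyperbolic on $|\Delta|$. Let $p$ lie on an axis. The stabilizer $G_p$ stabilizes a spherical residue $R'$ of $\Delta'$. For large $n$, the groups $G_p\cap G_{g^{\pm n}p}$ fix the chambers $\proj_{R'}(g^{\pm n}R')$. Choose $x_\pm\in\sigma(g^{\pm n}p)$ and put $x=\proj_{\sigma(p)}x_-$. Then $G_{x,x_\pm}\leq G_p\cap G_{g^{\pm n}p}$.

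An apartment containing $x_-$ and $x_+$ also contains $p$ and $x$. A wall in it which separates $x$ from $x_-$ does not contain $p$, since $x$ is the projection. If it also separated $x$ from $x_+$, then the closed half-space containing $x_\pm$ would contain $g^{\pm n}p$ but not $p$. This is impossible by convexity. So $x$ lies on a minimal gallery from $x_-$ to $x_+$.

Take $x_-,x,x_+$ as in Claim 2, and let $R'$ be the residue of Claim 1 for $x$. By projecting onto $R'$ we find chambers $z_\pm\in R'$ fixed by $G_{x,x_\pm}$. Lemma~\ref{lem:building}(a) gives
\[ R'=G_xz_+=G_{x,x_-}z_+ . \]
So all chambers of $R'$ have the same Weyl distance from $z_-\in R'$, and hence $R'=\{z_-\}$. Thus $G_x\leq G_{z_-}$. By symmetry, $G_{z_-}\leq G_y$ for some chamber $y$ of $\Delta$. As $G_x$ fixes no chamber of $\Delta$ other than $x$, we conclude that $G_x=G_{z_-}$.
\end{proof}

\begin{convention}
From now on $\D$ and $\D'$ are as in Theorem~\ref{thm:A}, and we identify $G$ with $G'$ by means of $\phi$. Objects belonging to $\D'$ carry a prime.
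\end{convention}

\begin{proposition}\label{prop:irred}
If both types are irreducible, then there are $x\in G$ and a sign $\epsilon$ such that $B_+=xB'_\epsilon x^{-1}$ and $B_-=xB'_{-\epsilon}x^{-1}$.
\end{proposition}
\begin{proof}
The assertion is symmetric in $\D$ and $\D'$. So we may assume that condition (ii) of Theorem~\ref{thm:D} holds. We may also replace either system by its opposite. Put $Y_\pm=|\Delta'_\pm|$, and recall that a subset of $G$ which is bounded on both $Y_+$ and $Y_-$ is finite.

Let $t\in N$ be a lift of a Coxeter element $w$. It has infinite order, so it is hyperbolic on one of the two spaces, say on $Y_+$. By Theorem~\ref{thm:D} we may assume that $B_+$ is bounded on $Y_+$. By \eqref{eq:product}, the set $\bigcup_{k\geq0}t^kB_wt^{-k}$ is an infinite subset of $B_+$. So it is unbounded on $Y_-$. Hence $t$ is hyperbolic on $Y_-$, and $B_+$ is unbounded on $Y_-$. Theorem~\ref{thm:D} now shows that $B_-$ is bounded on $Y_-$.

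Let $P_\pm\geq B_\pm$ be stabilizers of spherical residues of $\Delta'_\pm$. Then $P_+\cap B_-$ is finite. As $P_+$ contains $B_+$, it is the stabilizer of a residue of $\Delta_+$ containing $c_+$, say of type $J$. It contains $U_{-\alpha}$ for every positive root $\alpha$ with $r_\alpha\in W_J$. So $J$ is spherical. Therefore both $B_+$ and a conjugate of $B'_+$ have finite index in $P_+$. By local finiteness, $B_+$ and $B_+'$ are commensurable. The same argument applies to $B_-$ and $B'_-$.

By Proposition~\ref{prop:comm}, $B_\pm$ is the stabilizer of a chamber $z_\pm$ of $\Delta'_\pm$. By \ref{G2}, a pair of chambers is opposite if and only if its stabilizer has the least possible order. The subgroup $B_+\cap B_-$ has least order among the groups $B_+\cap gB_-g^{-1}$. So $z_+$ and $z_-$ are opposite, and $(z_+,z_-)=(xc'_+,xc'_-)$ for some $x\in G$.
\end{proof}

Changing the signs of all roots in some irreducible components turns an RGD-system into an RGD-system. We call this a \emph{change of signs}.

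\begin{proposition}\label{prop:red}
After a conjugation and a change of signs in $\D'$, we have $B_+=B'_+$ and $B_-=B'_-$.
\end{proposition}
\begin{proof}
The twin building of $\D$ is the product of twin buildings $\Delta_i$, one for each component of $(W,S)$. Let $K_i$ be the kernel of the action on $\Delta_i$, and let $G_i$ be generated by the root groups of the $i$-th component. The subgroups $G_i$ are normal and generate a subgroup of finite index. Each $G_i$ is transitive on the pairs of opposite chambers of $\Delta_i$, and it lies in $K_k$ for $k\neq i$. The quotient $G/K_i$ carries a locally finite RGD-system of irreducible type with twin building $\Delta_i$. Define $K'_j$ and $G'_j$ in the same way for $\D'$.

Fix $j$. As $G/K'_j$ is infinite, some $G_i$ is not contained in $K'_j$. The normal subgroup $[K_i,G_i]\leq K_i\cap G_i\leq Z$ is finite. So it lies in $K'_j$, by Lemma~\ref{lem:normal} applied to $G/K'_j$. Thus the images of $K_i$ and $G_i$ in $G/K'_j$ commute, and the same lemma gives $K_i\leq K'_j$. By symmetry, $K'_k\leq K_i$ for some $k$. Since $G'_j\not\leq K'_j$, we must have $k=j$. Hence $K_i=K'_j$. By symmetry again, the families $(K_i)$ and $(K'_j)$ coincide, and we number them so that $K_i=K'_i$.

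Apply Proposition~\ref{prop:irred} to each $G/K_i$. The conjugating element can be taken in $G'_i$, which acts trivially on the other factors. So after one conjugation and a change of signs, $B_\pm K_i=B'_\pm K_i$ for all $i$. Finally, $B_\pm=\bigcap_iB_\pm K_i$, and likewise for $B'_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:red} we may assume that $B_\pm=B'_\pm$. Then $H=H'$, $\C_\pm=\C'_\pm$ and $Z=Z'$. The panels containing a chamber are its orbits under the minimal overgroups of its stabilizer. The opposite pairs form the orbit of $(c_+,c_-)$. So the two twin buildings have the same adjacency and opposition relations.

By \ref{G3}, the number $\ell(\delta_*(c_-,y))$ is the gallery distance from $y\in\C_+$ to the set of chambers opposite $c_-$. It equals the distance from $y$ to $c_+$ if and only if it increases in each step of a minimal gallery from $c_+$ to $y$. By the uniqueness in \ref{G3}, this happens exactly when $y\in\Sigma_+$. Thus $\Sigma_+=\Sigma'_+$, and likewise $\Sigma_-=\Sigma'_-$. It follows that $N=N'$ and $W=N/H=W'$. Moreover $S=S'$, as $S$ consists of the elements of $W$ which move $c_+$ to an adjacent chamber. This identification of Coxeter systems is $\pi$.

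Let $s\in S$. By \ref{G2} we have $HU_{\alpha_s}=B_+\cap sB_-s^{-1}=HU'_{\alpha_s}$. As $\{s\}$ is not a component, there is $r\in S$ with $m_{rs}\geq3$. Then $r$ and all its neighbours in $W$ lie in $\alpha_s$. By \ref{G1}, the group $U_{\alpha_s}$ fixes $rc_+$ and all chambers adjacent to it. By \ref{G4}, an element of $H$ with this property lies in $Z$. So $U_{\alpha_s}Z$ is the set of elements of $B_+\cap sB_-s^{-1}$ which fix $rc_+$ and all chambers adjacent to it. The same description applies to $U'_{\alpha_s}Z$. Conjugating by $N$, we obtain $U_\alpha Z=U'_\alpha Z$ for all roots $\alpha$.

The group $Z\leq H$ is normal in $G$, and it normalizes each root group and meets it trivially. So $U_\alpha\times Z=U'_\alpha\times Z$, and in particular $|U_\alpha|=|U'_\alpha|$. If this order is coprime to $|Z|$, then both $U_\alpha$ and $U'_\alpha$ consist of the elements of this product whose order is coprime to $|Z|$. Hence $U_\alpha=U'_\alpha$.
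\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The RGD-system of a split Kac-Moody group over $\FF_q$ has root groups of order $q$, and its torus is a product of finitely many copies of $\FF_q^\times$ \cite{Ti87, Ti92}. So it is locally finite and $|Z|$ is coprime to $q$. Theorem~\ref{thm:A} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
By Theorem~\ref{thm:A}, every automorphism can be multiplied by an inner one so that it preserves the finite generating set $\bigcup_{s\in S}(HU_{\alpha_s}\cup HU_{-\alpha_s})$. Hence $\Out(G)$ is finite. In the second assertion the torus is trivial (see \cite[Section 5]{Bi25}), so \eqref{eq:induce} holds.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:A} is sharp in the following respects.
\begin{enumerate}[label=(\alph*)]
\item The factor $Z'$ cannot be omitted. The group $G_0=\mathrm{SL}_2(\FF_2[X,X^{-1}])$ has an RGD-system of type $\tilde A_1$. Setting $X=1$ gives a homomorphism $\chi:G_0\to\mathrm{SL}_2(\FF_2)\to\ZZ/2\ZZ$ which is non-trivial on the root groups. The same root groups form an RGD-system in $G_0\times\ZZ/2\ZZ$. The automorphism $(g,z)\mapsto(g,z+\chi(g))$ moves them out of the normal subgroup $G_0$.
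\item Infinite tori cannot be allowed in general. If $G_1$ and $G_2$ carry RGD-systems of different types, then each of the two families of root groups is an RGD-system in $G_1\times G_2$.
\item Spherical components cannot be allowed, because of isomorphisms such as $\mathrm{PSL}_2(7)\cong\mathrm{PSL}_3(2)$. If they are present, their root groups can be absorbed into the torus, which remains finite. Theorem~\ref{thm:A} then applies to the other components.
\end{enumerate}
\end{remark}

\end{document}
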